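# A short proof of the Bate–Li characterization of rectifiable metric measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bate and Li characterized $n$-rectifiable metric measure spaces, among those with positive and finite $n$-densities, by Lipschitz differentiability, by independent Alberti representations, and by David's condition. We give a short proof of the whole theorem. David's condition is obtained from one minimization and the $5r$-covering lemma. Differentiability is treated directly, without constructing Alberti representations. The implications towards rectifiability use only textbook measure theory.

## 1. Introduction

### 1.1 The theorem

As in [BL], $(X,d,\mu)$ is a complete separable metric space with a finite Borel measure, and $n\ge1$ is an integer. Balls are closed. We write $|\cdot|$ for Lebesgue measure and $\omega_n$ for the volume of the unit ball of $\mathbb R^n$. We normalize $\mathcal H^n$ to agree with Lebesgue measure on $\mathbb R^n$. In $X$, "a.e." refers to $\mu$.

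The space is **$n$-rectifiable** if $\mu\ll\mathcal H^n$ and countably many Lipschitz images of subsets of $\mathbb R^n$ cover almost all of $X$. Let $U\subset X$ be Borel and let $\varphi:X\to\mathbb R^n$ be Lipschitz.

**Differentiability.** For Borel $V\subset U$, call $(V,\varphi)$ a *chart of $U$* if, for every Lipschitz $F:U\to\mathbb R$ and a.e. $x\in V$, there is a unique $DF(x)\in\mathbb R^n$ with
$$F(y)-F(x)=DF(x)\cdot(\varphi(y)-\varphi(x))+o(d(x,y))\qquad (U\ni y\to x).$$
Then $(U,d,\mu)$ is an *$n$-dimensional Lipschitz differentiability space* if countably many charts cover it. By McShane's extension theorem, nothing is lost by taking chart maps to be defined on all of $X$.

**Alberti representations.** A *fragment* is a Lipschitz map from a compact subset of $\mathbb R$ to $X$. Let $\Gamma$ be the set of biLipschitz fragments, with the Hausdorff distance between graphs. An *Alberti representation* of $\mu\llcorner U$ is a decomposition
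$$\mu\llcorner U=\int_\Gamma\mu_\gamma\,d\mathbb P(\gamma),\qquad \mu_\gamma\ll\mathcal H^1\llcorner\operatorname{Im}\gamma,$$
with $\mathbb P$ a probability measure. It is in the *$\varphi$-direction* of a closed cone $C\subset\mathbb R^n$ if $(\varphi\circ\gamma)'(t)\in C\setminus\{0\}$ for $\mathbb P$-a.e. $\gamma$ and $\mu_\gamma$-a.e. point $\gamma(t)$. Representations in the $\varphi$-directions of $C_1,\dots,C_n$ are *$\varphi$-independent* if any vectors $w_j\in C_j\setminus\{0\}$, $1\le j\le n$, are linearly independent.

**David's condition.** The set $U$ satisfies *David's condition a.e. with respect to $\varphi$* if, for every $\varepsilon\in(0,1)$ and a.e. $x\in U$, there is $\beta>0$ such that
$$|B(\varphi(x),\beta r)\setminus\varphi(U\cap B(x,r))|\le\varepsilon\,\omega_n(\beta r)^n\quad\text{for all small }r>0 .$$
The same then holds for any $\beta'\in(0,\beta)$, as one sees by using the radius $r\beta'/\beta$.

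**Theorem 1** (Bate–Li [BL, Theorem 1.2]). *The space $(X,d,\mu)$ is $n$-rectifiable if and only if there are countably many Borel sets $U_i$ covering almost all of $X$, and Lipschitz maps $\varphi_i:X\to\mathbb R^n$, such that each $U=U_i$ satisfies*
$$0<\liminf_{r\to0}\frac{\mu(U\cap B(x,r))}{r^n}\le\limsup_{r\to0}\frac{\mu(U\cap B(x,r))}{r^n}<\infty\quad\text{for a.e. }x\in U,\tag{1}$$
*and one of the following holds.*

* (i) *Each $(U_i,d,\mu)$ is an $n$-dimensional Lipschitz differentiability space.*
* (ii) *Each $\mu\llcorner U_i$ has $n$ $\varphi_i$-independent Alberti representations.*
* (iii) *Each $U_i$ has finite $\mathcal H^n$ measure and satisfies David's condition a.e. with respect to $\varphi_i$.*

*If the space is $n$-rectifiable, all three conditions can be arranged at once.*

The finiteness in (iii) is implicit in [BL]. The proof there establishes and uses David's condition for compact sets with uniform density bounds, and these have finite $\mathcal H^n$ measure. Finiteness is explicit in Bate's restatement [B2].

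It cannot simply be omitted. Take $n=1$, $U=X=\mathbb R^2$, $\varphi$ a coordinate function, and $\mu$ equal to $\mathcal H^1$ on the four-corner Cantor set. Then (1) and David's condition hold, but $\mu$ is not rectifiable.

### 1.2 Previous proofs

Write (R) for rectifiability. The proof in [BL], which builds on work of G. C. David [GD], follows the cycle (R)⇒(i)⇒(ii)⇒(iii)⇒(R). The simplest complete route that I know in the literature is as follows.

* (R)⇒(i) follows from the theorems of Kirchheim [K] and Rademacher.
* (i)⇒(ii) is Bate's structure theorem [B1, Theorem 6.6], developed over §§2–6 of that paper. See also [Sc].
* (ii)⇒(iii) is proved in [BL, §§2–3]. Using results of [B1], one refines the representations to narrow cones and definite speeds, and selects good fragments through almost every point. One then builds approximate grids by following the $n$ directions in turn, and iterates this in a dyadic stopping-time construction.
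* (iii)⇒(R) was first proved by adapting the machinery of David [D] and Semmes [Se]. Bate [B2] later gave a short proof using the coarea inequality and the Lusin–Novikov theorem.

Bate and Weigt [BW] have since removed the lower density hypothesis from (ii)⇒(R). They show that it holds automatically and then apply Theorem 1. We do not reprove their result.

### 1.3 What is new

For compact $K\subset X$, $x\in K$ and $v\in\mathbb S^{n-1}$, put
$$M_r(x,v)=\max_{y\in K\cap B(x,r)}v\cdot(\varphi(y)-\varphi(x)),\qquad s(x,v)=\liminf_{r\to0}\frac{M_r(x,v)}r\ge0 .$$
Define the **degenerate set**
$$Z=Z(K,\varphi)=\{x\in K:\ s(x,v)=0\text{ for some }v\in\mathbb S^{n-1}\}.$$
Geometrically, $x\notin Z$ means that the *convex hull* of $\varphi(K\cap B(x,r))$ contains $B(\varphi(x),cr)$ for some $c>0$ and all small $r$.

We replace the two middle steps of the cycle by the following.

1. **A criterion that involves no curves.** Under uniform density bounds, $\mu(Z)=0$ already implies David's condition (Proposition 4). To my knowledge this criterion is new. Its proof needs no grid, iteration or stopping time.
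2. **Alberti representations are used as given.** They imply $\mu(Z)=0$ in a few lines (Proposition 3), with no refinement, speed bound or selection of fragments.
3. **The structure theorem is not needed.** We prove directly that $\mu(Z)=0$ in a chart (Proposition 6). No measure on a space of curves is constructed, and no result on porosity or doubling is used.

Several ideas are borrowed, although we prove everything we use from them. Penalized minimization is familiar from applications of Ekeland's principle [E] to open mapping theorems. Charging holes in the image to balls in the source is the idea of [BL, §3]. Lemma 5 is a discrete version of approximation arguments in [ACP, B1, Sc, BES]. Summing sawtooth functions at separated scales comes from [B1, §4] and [Sc]. Section 6 is the argument of [B2], which rests on David's overlap idea [D]; our only simplification there is that finiteness of fibres, and hence the coarea inequality, is unnecessary.

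## 2. Standard facts

We use the theorems of Lebesgue, Lusin, McShane and Rademacher, and the $5r$-covering lemma. We also use that the nonempty compact subsets of a compact metric space form a compact space in the Hausdorff distance. Three further standard facts are needed.

**(F1) Densities** [F, 2.10.19]. Let $m$ be a finite Borel measure on $X$ and let $A$ be Borel. Then
$$m(B(x,r)\setminus A)=o(r^n)\quad\text{for }\mathcal H^n\text{-a.e. }x\in A.$$
If $\limsup_{r\to0}m(B(x,r))/r^n$ lies between two positive constants for all $x\in A$, then $m\llcorner A$ and $\mathcal H^n\llcorner A$ are comparable measures.

**(F2) Measurable minimizers** [AB, Theorem 18.19]. Let $Y$ be a metric space and $T$ a nonempty compact metric space. Suppose $\Phi:Y\times T\to\mathbb R$ is Borel in the first variable and continuous in the second. Then $y\mapsto\min_T\Phi(y,\cdot)$ is Borel, and a minimizer can be chosen as a Borel function of $y$.

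**(F3) BiLipschitz parametrization** ([K]; see [AK, Lemma 4.1]). A Lipschitz image in $X$ of a subset of $\mathbb R^n$ is covered, up to an $\mathcal H^n$-null set, by countably many biLipschitz images of compact subsets of $\mathbb R^n$. As in [BL], this is used only in the easy direction.

Suppose $U$ satisfies (1). Call a compact set $K\subset U$ **regular** if, for some $a\in(0,1)$,
$$ar^n\le\mu(U\cap B(x,r))\le r^n/a\qquad(x\in K,\ 0<r<a).\tag{2}$$
By inner regularity, every Borel subset of $U$ is a countable union of regular sets and a null set. By (F1), $\mu$ and $\mathcal H^n$ are comparable on a regular set $K$. In particular $\mathcal H^n(K)<\infty$ and $\mu\llcorner U\ll\mathcal H^n$. Also by (F1), $K$ itself satisfies (1).

All our conditions are unchanged when $\varphi$ is multiplied by a positive constant. **In Sections 3–6 we therefore assume that $\varphi$ is 1-Lipschitz.**

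## 3. The degenerate set and Alberti representations

The function $M_r(x,v)$ is upper semicontinuous in $x$, nondecreasing in $r$, and $r$-Lipschitz in $v$. Hence $s(x,v)=\liminf_{k\to\infty}kM_{1/k}(x,v)$ is Borel in $x$ and 1-Lipschitz in $v$. By (F2), $Z$ is Borel and there is a Borel map
$$\nu:Z\to\mathbb S^{n-1}\quad\text{with}\quad s(x,\nu(x))=0 .$$

**Lemma 2.** *For every fragment $\gamma$, we have $\nu(\gamma(t))\cdot(\varphi\circ\gamma)'(t)=0$ for Lebesgue-a.e. $t\in\gamma^{-1}(Z)$.*

*Proof.* Let $\gamma$ be $L$-Lipschitz, with $L>0$. Almost every $t\in\gamma^{-1}(Z)$ is a density point of $\gamma^{-1}(K)$ at which $w=(\varphi\circ\gamma)'(t)$ exists. Fix such a $t$ and put $x=\gamma(t)$.

For either sign there are $t_r\in\gamma^{-1}(K)$ with $|t_r-t|\le r/L$ and $t_r=t\pm r/L+o(r)$. Since $\gamma(t_r)\in K\cap B(x,r)$,
$$M_r(x,\nu(x))\ge\pm\frac rL\,\nu(x)\cdot w+o(r).$$
Thus $0=s(x,\nu(x))\ge|\nu(x)\cdot w|/L$. ∎

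**Proposition 3.** *If $\mu\llcorner U$ has $n$ $\varphi$-independent Alberti representations and $K\subset U$ is compact, then $\mu(Z)=0$.*

*Proof.* Let $C_1,\dots,C_n$ be the cones. The sets $\{v\in\mathbb S^{n-1}:v^\perp\cap C_j=\{0\}\}$ are open. They cover the sphere, because a hyperplane cannot contain $n$ independent vectors. So $Z$ is the union of the Borel sets
$$Z_j=\{x\in Z:\nu(x)^\perp\cap C_j=\{0\}\}.$$

Consider the $j$th representation. A fragment $\gamma$ maps Lebesgue-null sets to $\mu_\gamma$-null sets. So for $\mathbb P$-a.e. $\gamma$ and $\mu_\gamma$-a.e. point $x=\gamma(t)\in Z_j$, Lemma 2 shows that $(\varphi\circ\gamma)'(t)$ is a nonzero vector in $\nu(x)^\perp\cap C_j$. There is no such vector, so $\mu_\gamma(Z_j)=0$. Integrating gives $\mu(Z_j)=0$. ∎

## 4. From convex hulls to David's condition

**Proposition 4.** *Let $U$ satisfy (1), let $K\subset U$ be regular, and suppose $\mu(Z)=0$. Then for a.e. $x\in K$ there is $\lambda>0$ such that*
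$$|B(\varphi(x),\lambda r)\setminus\varphi(K\cap B(x,r))|=o(r^n).$$
*In particular, $K$ satisfies David's condition a.e. with respect to $\varphi$.*

*Proof.* For $0<\lambda\le1$ consider the closed set
$$G_\lambda=\{x\in K:\ M_r(x,v)\ge6\lambda r\ \text{ for all }v\in\mathbb S^{n-1},\ 0<r\le\lambda\}.$$
The sets $G_{1/j}$, $j\in\mathbb N$, cover $K\setminus Z$. Indeed, if $x\in K$ lies in none of them, there are $r_j\le1/j$ and $v_j$ with $M_{r_j}(x,v_j)<6r_j/j$. Then $s(x,v)=0$ for any limit point $v$ of $(v_j)$.

Put $m=\mu\llcorner U$. By (F1), it suffices to fix $\lambda$ and treat a point $x\in G=G_\lambda$ with $m(B(x,r)\setminus G)=o(r^n)$. Let $0<r<a$, with $a$ as in (2), and set
$$W=B(\varphi(x),\lambda r)\setminus\varphi(K\cap B(x,r)).$$

*Step 1: each omitted value gives a ball that misses $G$.* For $p\in W$, let $z\in K$ minimize
$$y\longmapsto|\varphi(y)-p|+\lambda\,d(y,x)\qquad(y\in K),$$
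and put $\rho=\rho_p=|\varphi(z)-p|$. Comparison with $y=x$ gives $\rho+\lambda d(z,x)\le\lambda r$. Thus $z\in K\cap B(x,r)$ and $\rho\le\lambda r$. Since $p\in W$, we have $\rho>0$.

Put $v=(p-\varphi(z))/\rho$. For $y\in K$, write $\Delta=\varphi(y)-\varphi(z)$. Minimality and the inequality $t\le(t^2+\rho^2)/(2\rho)$ give
$$\rho-\lambda d(y,z)\le|\varphi(y)-p|=|\Delta-\rho v|\le\rho-v\cdot\Delta+\frac{|\Delta|^2}{2\rho}.$$
As $|\Delta|\le d(y,z)$, it follows that
$$v\cdot(\varphi(y)-\varphi(z))\le4\lambda^2\rho\qquad\text{for all }y\in K\cap B(z,2\lambda\rho).\tag{3}$$

We claim that $B_p=B(z,\lambda^2\rho)$ misses $G$. Suppose $x'\in B_p\cap G$. Since $\lambda\rho\le\lambda$, there is $y\in K\cap B(x',\lambda\rho)$ with $v\cdot(\varphi(y)-\varphi(x'))\ge6\lambda^2\rho$. Then $d(y,z)\le2\lambda\rho$ and $v\cdot(\varphi(y)-\varphi(z))\ge5\lambda^2\rho$, contradicting (3).

Using also (2) and the Lipschitz bound, we obtain
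$$B_p\subset B(x,2r)\setminus G,\qquad m(B_p)\ge a\lambda^{2n}\rho_p^n,\qquad\varphi(B_p)\subset B(p,2\rho_p).$$

*Step 2: covering.* By the $5r$-covering lemma in $\mathbb R^n$, there are countably many $p_i\in W$ such that the balls $B(p_i,2\rho_{p_i})$ are disjoint and the balls $B(p_i,10\rho_{p_i})$ cover $W$. The balls $B_{p_i}$ are disjoint because their images are. Therefore
$$|W|\le10^n\omega_n\sum_i\rho_{p_i}^n\le\frac{10^n\omega_n}{a\lambda^{2n}}\;m(B(x,2r)\setminus G)=o(r^n).\qquad∎$$

## 5. The degenerate set in a chart

We first show that a function with small derivative along fragments can be approximated by functions with small local Lipschitz constant.

**Lemma 5.** *Let $S\subset X$ be nonempty and compact, let $0<\varepsilon<1$, and let $u:X\to[0,\infty)$ be 1-Lipschitz. Suppose $|(u\circ\gamma)'|\le\varepsilon$ almost everywhere, for every 1-Lipschitz fragment $\gamma$ with values in $S$. Then there are 1-Lipschitz functions $u_\delta$ on $X$, for $\delta>0$, such that:*

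* *$0\le u_\delta\le u$;*
* *$u_\delta$ is $\varepsilon$-Lipschitz on $B(x,\delta)$ for every $x\in S$;*
* *$u_\delta\to u$ uniformly on compact sets as $\delta\to0$.*

*Proof.* Call a step from $y$ to $y'$ *cheap* if both points lie in one ball $B(x,\delta)$ with $x\in S$. A cheap step costs $\varepsilon d(y,y')$, and any other step costs $d(y,y')$. The *value* of a finite chain $y_0,\dots,y_N$, with $N\ge0$, is $u(y_0)$ plus the cost of its steps. Let $u_\delta(y)$ be the infimum of the values of chains ending at $y$.

The trivial chain gives $u_\delta\le u$, and appending a step gives both Lipschitz bounds. Also, $u_\delta$ is nonnegative and increases as $\delta$ decreases. Since the functions are 1-Lipschitz, it remains to show that $\lim_{\delta\to0}u_\delta(y)\ge u(y)$ for each fixed $y$.

For $\delta=1/j$, choose a chain ending at $y$ with value at most $u_{1/j}(y)+1/j$. A point farther than $1/j$ from $S$ belongs to no cheap step. Unless it is the last point, we can delete it without increasing the value. This follows from the triangle inequality for an interior point, and from the Lipschitz bound on $u$ for the first point. So we may assume that all points but the last lie within $1/j$ of $S$.

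The length $\ell_j=\sum_i d(y_{i-1},y_i)$ of the chain is at most $(u(y)+1)/\varepsilon$. Parametrize the chain by length. This gives a 1-Lipschitz map $\gamma_j$ on a finite set $T_j$, with $\{0,\ell_j\}\subset T_j\subset[0,\ell_j]$.

The union of $S$ and all these chains is compact. So along a subsequence $\ell_j\to\ell$, and the graphs of the $\gamma_j$ converge in the Hausdorff distance. The limit is the graph of a 1-Lipschitz fragment $\gamma:T\to S\cup\{y\}$, with
$$\{0,\ell\}\subset T\subset[0,\ell],\qquad\gamma(0)=\lim_j\gamma_j(0),\qquad\gamma(\ell)=y .$$

We have $|(u\circ\gamma)'|\le\varepsilon$ almost everywhere on $T$. On $\gamma^{-1}(S)$ this is the hypothesis, and on $\gamma^{-1}(y)$ the derivative vanishes almost everywhere. Extend $u\circ\gamma$ affinely across the gaps of $T$, where its slope is at most 1. Integration gives
$$u(y)\le u(\gamma(0))+\ell-(1-\varepsilon)|T|.\tag{4}$$

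Let $\sigma_j$ be the total length of the cheap steps of the $j$th chain. Their parameter intervals do not overlap, have length at most $2/j$, and have endpoints in $T_j$. For large $j$ they therefore lie in any prescribed neighbourhood of $T$. Hence $\limsup_j\sigma_j\le|T|$.

The value of the $j$th chain is $u(\gamma_j(0))+\ell_j-(1-\varepsilon)\sigma_j$. By (4), this is at least $u(y)-o(1)$, as required. ∎

**Proposition 6.** *If $(V,\varphi)$ is a chart of $U$ and $K\subset V$ is compact, then $\mu(Z)=0$.*

*Proof.* Suppose $\mu(Z)>0$. We construct $n+1$ Lipschitz functions whose derivatives would have to be linearly independent in $\mathbb R^n$.

Write
$$\operatorname{Lip}(F,x)=\limsup_{U\ni y\to x}\frac{|F(y)-F(x)|}{d(x,y)},$$
with value $0$ at isolated points of $U$. Uniqueness of the derivative of the zero function says that, for a.e. $x\in V$, we have $\operatorname{Lip}(w\cdot\varphi,x)>0$ for all $w\ne0$. This quantity is Borel in $x$ and 1-Lipschitz in $w$. So for some $c\in(0,1)$ the Borel set
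$$Z'=\{x\in Z:\operatorname{Lip}(\nu(x)\cdot\varphi,x)>3c\}$$
has positive measure.

For $k\ge1$ put $\varepsilon_k=2^{-k}c$, and choose a Borel map $\nu_k:Z\to\mathbb S^{n-1}$ with finitely many values and $|\nu_k-\nu|\le\varepsilon_k$. By Lusin's theorem there is a compact $S\subset Z'$ of positive measure on which every $\nu_k$ is continuous.

*Step 1: one scale.* We claim that for each $k$ and every sufficiently small $\tau>0$, there are $\delta>0$ and a 1-Lipschitz $h:X\to\mathbb R$ such that:

* (A) $0\le h\le(\tau-\operatorname{dist}(\cdot,S))_+$;
* (B) $h$ is $\varepsilon_k$-Lipschitz on $B(x,\delta)$ for every $x\in S$;
* (C) for every $x\in S$ there is $y\in U$ with $|h(y)-h(x)|>2c\,d(x,y)$.

The sets $S_w=S\cap\{\nu_k=w\}$, for $w\in\nu_k(S)$, form a finite partition of $S$ into compact sets. Let $2\tau$ be smaller than their mutual distances, and define
$$u(y)=\max_{w\in\nu_k(S)}\ \min\Big\{\operatorname{dist}\big(w\cdot\varphi(y),\tau\mathbb Z\big),\ \big(\tau-\operatorname{dist}(y,S_w)\big)_+\Big\}.$$
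This function is 1-Lipschitz and satisfies (A). Within distance $\tau/2$ of $S_w$ it equals $\operatorname{dist}(w\cdot\varphi,\tau\mathbb Z)$. So for $x\in S_w$ and all $y$ sufficiently near $x$,
$$|u(y)-u(x)|=|w\cdot(\varphi(y)-\varphi(x))|.\tag{5}$$
This holds even when $w\cdot\varphi(x)$ is a corner of the sawtooth.

Let $\gamma$ be a 1-Lipschitz fragment in $S$. By (5) and Lemma 2, for almost every $t$,
$$|(u\circ\gamma)'(t)|=\big|(\nu_k-\nu)(\gamma(t))\cdot(\varphi\circ\gamma)'(t)\big|\le\varepsilon_k .$$
Lemma 5 now gives 1-Lipschitz functions $u_\delta$ satisfying (A) and (B).

Also by (5), $\operatorname{Lip}(u,x)>3c-\varepsilon_k>2c$ for all $x\in S$, so $u$ satisfies (C). By compactness of $S$, there is a finite set $Y\subset U$ with
$$\min_{x\in S}\ \max_{y\in Y}\ \big(|u(y)-u(x)|-2c\,d(x,y)\big)>0 .$$
Since $u_\delta\to u$ uniformly on $S\cup Y$, the function $h=u_\delta$ satisfies (C) for all small $\delta$. This proves the claim.

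*Step 2: summing over scales.* Put $\delta_0=1$. Choose $\tau_k,h_k,\delta_k$ recursively as in Step 1, with
$$2\tau_k\le\varepsilon_k\delta_{k-1},\qquad\delta_k\le\delta_{k-1}.$$
We claim that, for any $y,z\in X$, the inequality
$$|h_k(y)-h_k(z)|>\varepsilon_k\,d(y,z)\tag{6}$$
holds for **at most one** $k$.

Suppose it holds for $k$. By (A), $d(y,z)<\tau_k/\varepsilon_k$, and one of $y,z$ is within $\tau_k$ of some $x\in S$. Both points then lie in $B(x,\delta_{k-1})$. By (B), inequality (6) fails for every smaller index, which proves the claim.

Since $\sum\tau_k<\infty$ and $\sum\varepsilon_k=c$, the functions
$$F_j=\sum_{k\equiv j\ (\mathrm{mod}\ n+1)}h_k,\qquad j=0,\dots,n,$$
are well defined and $(1+c)$-Lipschitz. As $\mu(S)>0$, their restrictions to $U$ are all differentiable at some $x\in S$.

The $n+1$ vectors $DF_j(x)\in\mathbb R^n$ are linearly dependent. So $\sum_jb_jDF_j(x)=0$ for some coefficients with $\max_j|b_j|=|b_{j_0}|=1$. The function $F=\sum_jb_jF_j$ then has $\operatorname{Lip}(F,x)=0$.

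For each $k\equiv j_0$, let $y_k\in U$ be given by (C) for $h_k$ and $x$. By (A), $0<d(x,y_k)<\tau_k/(2c)\to0$. The pair $x,y_k$ satisfies (6) for the index $k$, hence for no other index. Therefore
$$|F(y_k)-F(x)|\ge\Big(2c-\sum_{l\ne k}\varepsilon_l\Big)d(x,y_k)\ge c\,d(x,y_k).$$
This contradicts $\operatorname{Lip}(F,x)=0$. ∎

## 6. From David's condition to biLipschitz pieces

**Proposition 7.** *Suppose $U$ satisfies (1), $\mathcal H^n(U)<\infty$, and $U$ satisfies David's condition a.e. with respect to $\varphi$. Then almost all of $U$ is covered by countably many compact sets on each of which $\varphi$ is biLipschitz.*

*Proof* (after [B2]). By exhaustion, it suffices to find one such set of positive measure inside any regular $K\subset U$ with $\mu(K)>0$.

Let $A\subset K$ be compact. By (F1) applied to $\mathcal H^n\llcorner U$, for a.e. $x\in A$,
$$\big|\varphi\big((U\setminus A)\cap B(x,r)\big)\big|\le\mathcal H^n\big((U\setminus A)\cap B(x,r)\big)=o(r^n).$$
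Combine this with David's condition for $\varepsilon=1/5$. For a.e. $x\in A$ we obtain $j\in\mathbb N$ such that
$$|B(\varphi(x),r/j)\cap\varphi(A\cap B(x,r))|\ge\tfrac34\,\omega_n(r/j)^n\qquad(0<r<1/j).\tag{7}$$

Taking $A=K$ shows that $|\varphi(K)|>0$. By (F2) applied to $(p,z)\mapsto|\varphi(z)-p|$, there is a Borel map $g:\varphi(K)\to K$ with $\varphi(g(p))=p$. By Lusin's theorem, $g$ is continuous on some compact $E\subset\varphi(K)$ with $|E|>0$.

Now take $A=g(E)$. This set is compact and $\varphi$ is injective on it. Moreover $\mathcal H^n(A)\ge|E|>0$, so $\mu(A)>0$. Hence there are an integer $j$ and a set $A'\subset A$, of positive outer measure and diameter less than $1/j$, such that (7) holds with this $j$ at every point of $A'$.

Let $x,y\in A'$ be distinct and put $r=d(x,y)/3$. By injectivity, the two compact sets measured in (7) for $x$ and for $y$ are disjoint. Both lie in the ball about $\varphi(x)$ of radius $r/j+|\varphi(x)-\varphi(y)|$. Comparing volumes gives
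$$|\varphi(x)-\varphi(y)|\ge\frac{(3/2)^{1/n}-1}{3j}\,d(x,y).$$
So $\varphi$ is biLipschitz on $A'$, and hence on its closure, which is compact and has positive measure. ∎

## 7. Proof of Theorem 1

**(i) or (ii) implies (iii), after refining the cover.** In case (i), cover almost all of each chart of $U_i$ by countably many regular subsets $K$ of that chart, and let $\varphi$ be the chart map. In case (ii), do the same with $U_i$ itself and let $\varphi=\varphi_i$.

Proposition 6 or Proposition 3 gives $\mu(Z(K,\varphi))=0$. By Proposition 4, each $K$ satisfies David's condition a.e. with respect to $\varphi$. By Section 2, each $K$ satisfies (1) and has finite $\mathcal H^n$ measure. So the family of these sets satisfies (iii).

**(iii) implies rectifiability.** By Section 2, (1) gives $\mu\ll\mathcal H^n$. The inverses of the biLipschitz restrictions in Proposition 7 are the required Lipschitz parametrizations.

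**Rectifiability implies (1), (i), (ii) and (iii).** By (F3) and $\mu\ll\mathcal H^n$, almost all of $X$ is covered by countably many sets $U=f(E)$ of positive measure, with $E\subset\mathbb R^n$ compact and $f$ biLipschitz.

Fix one of them, with biLipschitz constant $L$, and let $\varphi:X\to\mathbb R^n$ be a Lipschitz extension of $f^{-1}$. Then $\mathcal H^n(U)<\infty$, and $\mu\llcorner U=f_\#(\theta\,dp)$ for an integrable Borel function $\theta\ge0$ vanishing off $E$.

For a.e. $x\in U$, the point $p=\varphi(x)$ is a density point of $E$ and a Lebesgue point of $\theta$, with $0<\theta(p)<\infty$. The inclusions
$$E\cap B(p,r/L)\subset\varphi(U\cap B(x,r))\subset B(p,Lr)$$
then give (1) and (iii).

Given a Lipschitz $F:U\to\mathbb R$, apply Rademacher's theorem to a Lipschitz extension of $F\circ f$. This gives a derivative of $F$ with respect to $\varphi$ at a.e. $x\in U$. It is unique whenever $\varphi(x)$ is a density point of $E$. This proves (i).

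Finally, fix a coordinate vector $e_j$ and let $P$ be the orthogonal projection of $E$ to $e_j^\perp$. For $q\in P$, define the biLipschitz fragment $\gamma_q(t)=f(q+te_j)$ on $\{t:q+te_j\in E\}$. The map $q\mapsto\gamma_q$ is Borel and injective, and Fubini's theorem gives
$$\mu\llcorner U=\int_P(\gamma_q)_\#\big(\theta(q+te_j)\,dt\big)\,d\mathcal H^{n-1}(q).$$
After normalization this is an Alberti representation with $(\varphi\circ\gamma_q)'=e_j$. Sufficiently narrow cones about $e_1,\dots,e_n$ are independent, so (ii) holds. ∎
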